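\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\R{{\mathcal R}}
\def\F{{\mathcal F}}
\def\pX{{\partial X}}
\def\Per{\operatorname{Per}}
\def\Hess{\operatorname{Hess}}

\title[Singular geodesics and ergodicity]
{On singular geodesics and ergodicity for surfaces without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed surface of genus $\mathfrak g\ge 2$ without conjugate
points and with continuous Green bundles. We give a short proof of the theorem
of W.~Wu on the singular geodesics of $M$. The Pesin set agrees almost
everywhere with the open dense set where the Green bundles are transverse. An
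ideal triangle has infinite area if one of its edges covers a closed singular
geodesic. If every singular geodesic is closed, then the singular set consists
of finitely many orbits and generalized strips, and the Liouville measure is
ergodic. Wu proved the last two statements under the extra assumption of
bounded asymptote, which our proof does not need.
\end{abstract}

\maketitle

\section{Introduction}

On a closed surface of negative curvature, the geodesic flow is uniformly
hyperbolic and the Liouville measure is ergodic \cite{Ho1}. If one only
excludes conjugate points, hyperbolicity may fail along some geodesics. This
paper is about those geodesics and their effect on ergodicity.

Throughout, $(M,g)$ is a closed connected orientable $C^\infty$ surface of
genus $\mathfrak g\ge2$, with curvature $K$, universal cover $X$ and deck group
$\Gamma$. We write $\pi$ for the footpoint projection of the unit tangent
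bundles $SM$ and $SX$, $c_v$ for the geodesic with initial velocity $v$,
$\phi^tv=\dot c_v(t)$ for the geodesic flow, and $\nu$ for the Liouville
probability measure. Subsets of $SM$ and functions on $SM$ keep their names
when lifted to $SX$.

A vector of $T_vSM$ orthogonal to the flow corresponds to the initial data
$(j(0),j'(0))$ of a solution of the Jacobi equation
\begin{equation}\label{e:jacobi}
j''(t)+K(c_v(t))j(t)=0,
\end{equation}
and $d\phi^t$ sends it to $(j(t),j'(t))$. We assume that $M$ has \emph{no
conjugate points}: no nonzero solution vanishes twice. Then all geodesics of $X$
are minimizing, and the distance $d$ of $X$ is smooth off the diagonal. The line
of solutions vanishing at time $T$ has a limit $G^s(v)$ as $T\to+\infty$ and a
limit $G^u(v)$ as $T\to-\infty$. These are the \emph{stable and unstable Green
bundles} \cite{Ho2,Gr2}.

\section{Statement of main results}

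We say that $M$ has \emph{continuous Green bundles} if $G^s$ and $G^u$ are
continuous. It has \emph{bounded asymptote} if one constant $C$ gives
$|j(t)|\le C|j(0)|$ for all $t\ge0$ and all solutions in $G^s$. Put
\[
\R_1:=\{v\in SM: G^s(v)\neq G^u(v)\}.
\]
Vectors of $\R_1^c$ and their geodesics are called \emph{singular}. The
\emph{Pesin set} $\Delta$ consists of those $v$ for which the Lyapunov exponent
$\lim_{t\to+\infty}\frac1t\log\|d\phi^t\zeta\|$ exists and is negative for
$0\ne\zeta\in G^s(v)$, and exists and is positive for $0\ne\zeta\in G^u(v)$.

\subsection{Ergodicity of Liouville measure}

For surfaces without focal points, Pesin \cite{Pe2} proved that $\nu(\Delta)>0$
and that the flow is ergodic on $\Delta$. The singular geodesics were studied by
Wu \cite{Wu1} when $K\le0$, and by Wu, Liu and Wang \cite{WLW} when there are no
focal points. Recently F.~Rodriguez Hertz, J.~Rodriguez Hertz and Wu \cite{RRW}
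proved ergodicity whenever $K\le0$, by a method that uses the sign of $K$.

For surfaces without conjugate points, the following is the first main theorem
of Wu's paper \cite{Wu2} (see also the announcement \cite{Wu3}). There, items
(1) and (2) carry the additional hypothesis of bounded asymptote. We write
$\Per(\phi^t)$ for the set of periodic vectors.

\begin{thmm}\label{main}
Let $M$ be a closed $C^\infty$ surface of genus $\mathfrak g\ge2$ without
conjugate points and with continuous Green bundles. Then $\R_1$ is open and
dense, $\Delta\subset\R_1$, and $\nu(\R_1\setminus\Delta)=0$. Moreover:
\begin{enumerate}
\item If $c$ is a lift to $X$ of a closed singular geodesic, then every ideal
triangle with edge $c$ has infinite area.
\item If $\R_1^c\subset\Per(\phi^t)$, then there are $k,l\ge0$ such that
\[
\R_1^c=\mathcal O_1\cup\dots\cup\mathcal O_k\cup
\mathcal S_1\cup\dots\cup\mathcal S_l,
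\]
where each $\mathcal O_i$ is a periodic orbit isolated in $\R_1^c$, and each
$\mathcal S_j$ is the set of vectors tangent to a generalized strip. In this
case $\nu(\R_1^c)=0$ and $\nu$ is ergodic.
\end{enumerate}
\end{thmm}

Our purpose is to give a simple proof of Theorem \ref{main}. The other theorems
of \cite{Wu2}, on Bowen--Margulis measures, equilibrium states, counting and
rigidity, are independent of it and are not treated here.

In \cite{Wu2} the first assertion is deduced from Katok's entropy inequality,
the existence of horseshoes, and several earlier results on Green bundles. Item
(1) is proved by estimating lengths of horocycles. The decomposition in (2) is
derived from (1), through three arguments in which a strip is enlarged
repeatedly. Ergodicity rests on Pesin's theorem for geodesic flows, which is
quoted there for surfaces without focal points. We replace these steps by three
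observations.

\begin{itemize}
\item The gap $\omega$ between the slopes of $G^u$ and $G^s$ controls all the
hyperbolicity. Half of its time average is both the Lyapunov exponent and the
growth rate of circles, and the flow shortens stable horocycles in the metric
$\sqrt\omega\,ds$. This gives the first assertion and ergodicity on $\R_1$.
\item The displacement function of a deck transformation has a degenerate
minimum on a singular axis, so it exceeds its minimum only to fourth order.
Hence no geodesic approaches the axis faster than $1/t$. This gives (1).
\item The decomposition in (2) needs neither (1) nor an enlargement of strips.
It holds because two elements of a cocompact Fuchsian group cannot share exactly
one fixed point.
\end{itemize}

Beyond classical facts on Green bundles and on the circle at infinity, the only
result we quote is the general stable manifold theorem with absolute continuity.
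It is used for ergodicity alone.

Several ingredients have precedents. The density of $\R_1$ and the tangency of
horocycles to Green bundles are in Gelfert--Ruggiero \cite{GR}, and Lemma
\ref{tangent} goes back to Eschenburg \cite{Es}. Lemma \ref{growth} is in the
spirit of Freire--Ma\~n\'e \cite{FM} and Knieper \cite{Kn}, and Arnaud \cite{Ar}
related exponents to the gap between the Green bundles. The weight
$\sqrt\omega$ plays the role of an infinitesimal Lyapunov function \cite{KB}.
Our Hopf argument uses a transverse intersection as in \cite{RRTU}. For $K\le0$,
item (1) is due to Ruggiero \cite{Ru}, and our fourth order estimate takes the
place of the quadratic vanishing of $K$ along a flat geodesic. According to
\cite{RRW}, Petrunin proved a consequence of Ruggiero's theorem directly; we have
not seen that proof. Producing an asymptotic orbit from orbits that accumulate
on a closed one is a standard device of expansive dynamics, applied to flat
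geodesics in \cite{CS,Wu1}. Finally, Wu remarks in \cite{Wu2} that one of his
lemmas expresses a general property of isometries. Our proof of (2) reduces the
whole finiteness statement to that property.

\subsection{Organization of the paper}
Section 3 collects the background and identifies the Pesin set. Section 4 treats
ergodicity on $\R_1$, ideal triangles and singular geodesics, in three
subsections that are independent of each other.

\section{Geometric and ergodic preliminaries}

From now on $M$ satisfies the hypotheses of Theorem \ref{main}.

\subsection{Green bundles and the Pesin set}

Let $y_v$ solve \eqref{e:jacobi} with $y_v(0)=0$ and $y_v'(0)=1$. For $t>0$
define a continuous function $k_t$ on $SM$ by
$k_t(\phi^tv)=y_v'(t)/y_v(t)$. Thus $k_t(w)$ is the curvature of the circle of
radius $t$ in $X$ with outer normal $w$. By the construction of Hopf and Green
\cite{Ho2,Gr2}, $k_t$ decreases to a function $u^u$ as $t\to\infty$. With
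$u^s(v):=-u^u(-v)$, one has $u^s\le u^u$ and
\[
G^{s/u}(v)=\{j'(0)=u^{s/u}(v)\,j(0)\},
\]
and both functions solve the Riccati equation $u'+u^2+K=0$ along orbits. By
hypothesis they are continuous, so Dini's theorem gives
\begin{equation}\label{e:dini}
k_t\to u^u\quad\text{uniformly on }SM.
\end{equation}

Set $\omega:=u^u-u^s\ge0$. Then $\omega(-v)=\omega(v)$, and subtracting the two
Riccati equations gives
\begin{equation}\label{e:gap}
\omega'=-(u^u+u^s)\,\omega
\end{equation}
along orbits. So $\R_1=\{\omega>0\}$ is open, and it is invariant under the flow
and under $v\mapsto-v$.

\begin{lemma}\label{growth}
As $T\to\infty$, the four quantities
\[
\log y_v(T),\quad \int_0^Tu^u(\phi^tv)\,dt,\quad
-\int_0^Tu^s(\phi^tv)\,dt,\quad \frac12\int_0^T\omega(\phi^tv)\,dt
\]
differ from each other by $o(T)$, uniformly in $v\in SM$.
\end{lemma}

\begin{proof}
We have $\log y_v(T)=\log y_v(1)+\int_1^Tk_t(\phi^tv)\,dt$, so the first two
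differ by $o(T)$ by \eqref{e:dini}. Now replace $v$ by $w=-\phi^Tv$. The second
quantity turns into the third. The first is unchanged, because the Wronskian of
$y_v(t)$ and $y_w(T-t)$ takes the same value at $t=0$ and $t=T$. The fourth is
the mean of the second and the third.
\end{proof}

Write $\bar\omega(v):=\lim_{T\to\infty}\frac1T\int_0^T\omega(\phi^tv)\,dt$ when
the limit exists.

\begin{proposition}\label{pesinset}
The set $\R_1$ is nonempty, $\Delta=\{\bar\omega>0\}\subset\R_1$, and
$\nu(\R_1\setminus\Delta)=0$.
\end{proposition}

\begin{proof}
The circle of radius $T$ about $x\in X$ has length $\int_{S_xX}y_v(T)\,dv$. If
$\omega\equiv0$, this is $e^{o(T)}$ by Lemma \ref{growth}. That is impossible,
since $X$ is bi-Lipschitz to the hyperbolic plane and so has exponential area
growth.

As $u^s$ and $u^u$ are bounded, $\|d\phi^T|_{G^{s/u}(v)}\|$ equals
$\exp\int_0^Tu^{s/u}(\phi^tv)\,dt$ up to a factor bounded away from $0$ and
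$\infty$. So Lemma \ref{growth} gives $\Delta=\{\bar\omega>0\}$. This set lies in
$\R_1$, because $\omega$ vanishes along singular orbits. By Birkhoff's theorem,
$\bar\omega$ exists almost everywhere and $\omega$ has integral zero over the
invariant set $\{\bar\omega=0\}$. Hence that set meets $\R_1$ in a null set.
\end{proof}

\subsection{Boundary at infinity}

Fix a hyperbolic metric on $M$. It identifies $X$ with the hyperbolic plane and
$\Gamma$ with a torsion-free cocompact Fuchsian group. Let $\pX$ be the circle
at infinity. We use the following classical facts. The first three come from the
work of Morse, Green and Eberlein \cite{Mo,Gr1,Eb}; see also
\cite[Section 2]{CKW} and \cite[Section 2]{GR}. For the last one see \cite{Ka}.

\begin{itemize}
\item[(B1)] Every $g$-geodesic $c_v$ lies within a uniformly bounded Hausdorff
distance of a hyperbolic geodesic. So it has two distinct endpoints
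$v^\pm=c_v(\pm\infty)$ in $\pX$. Every pair of distinct points arises in this
way. Two rays have the same endpoint if and only if they stay a bounded distance
apart.
\item[(B2)] The map $v\mapsto(\pi v,v^+)$ is a homeomorphism
$SX\to X\times\pX$. We write its inverse as $(x,\xi)\mapsto V_\xi(x)$. In
particular, distinct geodesics with a common endpoint are disjoint.
\item[(B3)] The Busemann function
$b_v(x):=\lim_{t\to\infty}(d(x,c_v(t))-t)$ is $C^1$, and
$\nabla b_v=-V_{v^+}$.
\item[(B4)] Every $\Gamma$-orbit in $\pX$ is dense. Each nontrivial element of
$\Gamma$ acts on $\pX$ as $z\mapsto\lambda z$, $\lambda>1$, in a suitable
coordinate $z\in\RR\cup\{\infty\}$. If two nontrivial elements share one fixed
point, they share both.
\end{itemize}

\subsection{Horocycles and generalized strips}

For $v\in SX$ put
\[
\F^s(v):=\{V_{v^+}(x): b_v(x)=0\},\qquad \F^u(v):=-\F^s(-v).
\]
These are connected curves, since the flow of $V_{v^+}$ identifies $X$ with
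$b_v^{-1}(0)\times\RR$. The orbits through $\F^s(v)$ fill
$\F^{0s}(v):=\{w:w^+=v^+\}$, and those through $\F^u(v)$ fill $\{w:w^-=v^-\}$.

\begin{lemma}[Cf. \cite{Es,GR}]\label{tangent}
Each field $V_\xi$ is $C^1$, and $\nabla_YV_\xi=u^s(V_\xi)Y$ for
$Y\perp V_\xi$. Thus $\F^s(v)$ and $\F^u(v)$ are $C^1$ curves, everywhere
tangent to $G^s$ and $G^u$ respectively.
\end{lemma}

\begin{proof}
Let $v^+=\xi$ and $r_n:=d(\cdot,c_v(n))$. Then
$\Hess r_n=k_{r_n}(\nabla r_n)(g-dr_n^2)$. On a compact set these Hessians are
bounded for large $n$, and $r_n-n\to b_v$. So $\nabla r_n\to-V_\xi$ uniformly
there. By \eqref{e:dini} the Hessians converge locally uniformly as well. Hence
$b_v$ is $C^2$ and $\Hess b_v=-u^s(V_\xi)(g-db_v^2)$.
\end{proof}

If more than one geodesic runs from $\xi$ to $\eta$, the union of all such
geodesics is a \emph{generalized strip}. The vectors \emph{tangent} to it are
those with $(v^-,v^+)=(\xi,\eta)$, and also their projections to $SM$.

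\begin{lemma}\label{strip}
A generalized strip contains the region between any two of its geodesics, and
all vectors tangent to it are singular.
\end{lemma}

\begin{proof}
Two distinct geodesics from $\xi$ to $\eta$ bound an open region $U$. By (B2),
the geodesic through $x\in U$ ending at $\eta$ stays in $U$, so it starts at
$\xi$. Thus $V_\eta=-V_\xi$ on $U$. Differentiating with Lemma \ref{tangent}, we
get $u^s(V_\eta)=-u^s(V_\xi)=u^u(V_\eta)$ on $U$. By continuity this also holds
on the two given geodesics.
\end{proof}

\subsection{Stable manifolds}

We quote the following general theorem of Pesin \cite{Pe1}; see also
\cite{PS,BP}.

\begin{theorem}[Pesin]\label{ac}
Let $\phi^t$ be a $C^\infty$ flow without fixed points on a closed
$3$-manifold, preserving a smooth probability measure $\nu$. Let $\Delta$ be an
invariant set on which there are almost everywhere one negative and one positive
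Lyapunov exponent. Then for almost every $v\in\Delta$ the sets
\[
W^{s/u}(v):=\Big\{z:\limsup_{t\to+\infty}\tfrac1t
\log d(\phi^{\pm t}v,\phi^{\pm t}z)<0\Big\}
\]
are smoothly immersed curves. They are absolutely continuous in the following
sense.
\begin{itemize}
\item[(a)] If $\nu(E)=0$, then $E\cap W^u(v)$ has zero length for almost every
$v\in\Delta$.
\item[(b)] Let $Z$ be a subset of zero length of a smoothly immersed curve $T$.
Then, for almost every $v\in\Delta$, the surface
$W^{0s}(v):=\bigcup_t\phi^tW^s(v)$ has no transverse intersection with $T$ at a
point of $Z$.
\end{itemize}
\end{theorem}

\section{Ergodicity of Liouville measure}

\subsection{Contraction of horocycles and the Hopf argument}

\begin{lemma}\label{contract}
If $v\in SX$ lies in $\Delta$ and $z\in\F^s(v)$, then $z\in\R_1$ and
$d(\phi^tv,\phi^tz)\to0$ exponentially as $t\to+\infty$.
\end{lemma}

\begin{proof}
Assume $z\ne v$, and let $\alpha_t$ be the arc of $\F^s(\phi^tv)$ from
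$\phi^tv$ to $\phi^tz$. We measure it by the length element $ds$ of its
projection to $X$, which is comparable to the Sasaki length element because
$u^s$ is bounded. Put
\[
l(t):=\int_{\alpha_t}ds,\qquad L(t):=\int_{\alpha_t}\sqrt\omega\,ds .
\]
By Lemma \ref{tangent}, the logarithmic derivative of $ds$ along the flow is
$u^s$. By \eqref{e:gap}, the derivative of $\sqrt\omega\,ds$ is therefore
$-\frac12\omega\cdot\sqrt\omega\,ds$. Hence
\[
L'(t)=-\frac12\int_{\alpha_t}\omega^{3/2}\,ds\le0 .
\]

Write $\bar\omega(v)=3\delta>0$, and call $t\ge0$ \emph{good} if
$\omega(\phi^tv)\ge2\delta$. Since $\omega$ is bounded, the good times have
positive lower density. Choose $r>0$ such that $\omega$ varies by at most
$\delta$ on arcs of stable leaves of length at most $r$. At a good time,
$\omega\ge\delta$ on a subarc of $\alpha_t$ of length $\min\{l(t),r\}$.
Considering the cases $l(t)\le r$ and $l(t)>r$, we get
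\begin{equation}\label{e:good}
-L'(t)\ge\frac\delta2\min\{L(t),r\sqrt\delta\},\qquad
L(t)\ge\sqrt\delta\,\min\{l(t),r\}.
\end{equation}
As $L(t)\le L(0)$, the first inequality bounds $-L'/L$ below by a positive
constant at good times. So $L(t)\le e^{-\kappa t}$ for some $\kappa>0$ and all
large $t$. The second inequality now gives
$l(t)\le\delta^{-1/2}e^{-\kappa t}<r$ at large good times. At such a time
$\omega\ge\delta$ on all of $\alpha_t$, so $z\in\R_1$.

Finally, fix $\epsilon\in(0,1)$. The mean of $\omega$ along the orbit of $v$
over $[(1-\epsilon)t,t]$ tends to $3\delta$, so this interval contains a good
time when $t$ is large. Since $|l'|\le\|u^s\|_\infty\,l$, we obtain
\[
l(t)\le\delta^{-1/2}\exp\big(-\kappa(1-\epsilon)t+\epsilon\|u^s\|_\infty t\big)
\]
for all large $t$. It remains to take $\epsilon$ small.
\end{proof}

\begin{theorem}\label{ergodic}
The set $\R_1$ is dense, and the restriction of $\nu$ to $\R_1$ is ergodic.
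\end{theorem}

\begin{proof}
By Proposition \ref{pesinset} there is a vector $v\in\Delta$. By Lemma
\ref{contract}, $\R_1$ contains every vector whose forward endpoint lies in
$\Gamma v^+$. These vectors are dense by (B2) and (B4).

Let $G$ be the set of $v$ such that $v,-v\in\Delta$ and $W^{s/u}(v)$ are
immersed curves. The map $v\mapsto-v$ preserves $\nu$ and $\R_1$, so $G$ has
full measure in $\R_1$. For $v\in G$, the curves $W^{s/u}(v)$ are the
projections of the leaves $\F^{s/u}$ through a lift of $v$. Indeed, Lemma
\ref{contract} gives one inclusion. Conversely, if $d(\phi^tv,\phi^tz)\to0$,
the same holds for suitable lifts. Then $z^+=v^+$, and the constant
$b_v(c_z(t))-b_v(c_v(t))$ must be zero, so $z\in\F^s(v)$. For $W^u$, apply this
to $-v$.

Let $f$ be continuous on $SM$ and put
$f^\pm(v):=\limsup_{T\to\infty}\frac1T\int_0^Tf(\phi^{\pm t}v)\,dt$. Then $f^+$
is constant on each $W^{0s}$, $f^-$ is constant on each $W^u$, and $f^+=f^-$
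almost everywhere. By Theorem \ref{ac}(a), we can fix $v\in G$ such that
$Z:=W^u(v)\cap\{f^+\ne f^-\}$ has zero length.

Given $w\in G$, choose lifts with $w^+\ne v^-$. A geodesic from $v^-$ to $w^+$
has a tangent vector $z\in\F^u(v)\cap\F^{0s}(w)$. By Lemma \ref{contract},
$z\in\R_1$, so the intersection is transverse by Lemma \ref{tangent}. By Theorem
\ref{ac}(b), for almost every $w$ the projection of $z$ is not in $Z$. Then
\[
f^+(w)=f^+(z)=f^-(z)=f^-(v).
\]
So the time averages of every continuous function are almost everywhere constant
on $\R_1$, which is ergodicity.
\end{proof}

\subsection{Area of ideal triangles}

In this subsection $c$ is a lift of a closed singular geodesic. Choose
$\gamma\in\Gamma$ and $\ell>0$ with $\gamma c(t)=c(t+\ell)$. Let $N$ be a unit
normal field along $c$, and put $\Phi(t,s):=\exp_{c(t)}(sN(t))$. Since $\gamma$
preserves orientation, $\gamma\Phi(t,s)=\Phi(t+\ell,s)$.

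The Busemann function $b:=b_{\dot c(0)}$ is $1$-Lipschitz and satisfies
$b\circ\gamma=b-\ell$. So the smooth $\gamma$-invariant function
\[
D(x):=d(x,\gamma x)-\ell
\]
is nonnegative on $X$. It vanishes on $c$.

\begin{lemma}\label{quartic}
For each $R>0$ there is $C>0$ such that $D(x)\le C\,d(x,c)^4$ whenever
$d(x,c)\le R$.
\end{lemma}

\begin{proof}
The function $u^s(\dot c(t))$ is $\ell$-periodic. It has mean zero by Lemma
\ref{growth}, since $\omega=0$ along $c$. Hence
$j(t):=\exp\int_0^tu^s(\dot c(\tau))\,d\tau$ is a positive $\ell$-periodic
solution of \eqref{e:jacobi}.

Fix $t$ and let $h_t(s):=D(\Phi(t,s))$. The segments from $\Phi(t,s)$ to
$\Phi(t+\ell,s)$ form a variation of $c|_{[t,t+\ell]}$ whose endpoints move
along geodesics. Its variation field $J$ is the unique Jacobi field with end
values $N(t)$ and $N(t+\ell)$, so $J=jN/j(t)$. The second variation formula and
the periodicity of $j$ give
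\[
h_t''(0)=\int_t^{t+\ell}\big(|J'|^2-K|J|^2\big)
=\langle J,J'\rangle\Big|_t^{t+\ell}=0 .
\]
As $h_t\ge0$ and $h_t(0)=0$, it follows that $h_t'(0)=h_t'''(0)=0$ as well.
Taylor's formula gives $h_t(s)\le Cs^4$ for $|s|\le R$, and $C$ is independent
of $t$ by periodicity. Finally, every $x$ equals $\Phi(t,s)$ for some $t$ and
some $s$ with $|s|=d(x,c)$.
\end{proof}

\begin{proposition}\label{slow}
Let $\sigma$ be a geodesic other than $c$ with $\sigma(+\infty)=c(+\infty)$.
Then there is $a>0$ such that $d(\sigma(t),c)\ge a/(1+t)$ for all $t\ge0$.
\end{proposition}

\begin{proof}
The function $\rho(t):=d(\sigma(t),c)$ is positive by (B2) and bounded on
$[0,\infty)$ by (B1). Below, $A$ and the $C_i$ are constants independent of $t$.
Fix $t\ge\ell$ and put
\[
x:=\sigma(t),\qquad q:=\sigma(t+\ell),\qquad z:=\gamma^{-1}x .
\]
We will show that $z$ is within $O(\rho(t)^2)$ of $\sigma(t-\ell)$.

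By (B3), $d(z,q)\ge b(z)-b(q)=2\ell$. So the function
\[
F(p):=d(z,p)+d(p,q)-2\ell
\]
is nonnegative. We have $F(x)=D(x)$ and $\nabla F(x)=-(e+\dot\sigma(t))$, where
$e\in S_xX$ points to $z$. On the closed ball of radius $\ell/2$ about $x$, the
distances to $z$ and $q$ lie in a fixed compact subset of $(0,\infty)$. Since $M$
is compact, $\|\Hess F\|\le A$ on this ball, and we may take $A\ge4/\ell$. Move
from $x$ along the geodesic with direction $-\nabla F(x)$ for the distance
$|\nabla F(x)|/A\le\ell/2$. Taylor's formula gives
$0\le F(x)-|\nabla F(x)|^2/(2A)$, which is Glaeser's inequality \cite{Gl}. Thus
\[
|e+\dot\sigma(t)|^2\le2A\,D(x).
\]

Now $z=\exp_x((\ell+D(x))e)$ and $\sigma(t-\ell)=\exp_x(-\ell\dot\sigma(t))$.
The maps $\exp_x$ are uniformly Lipschitz on bounded sets, and $D(x)$ is
bounded. So Lemma \ref{quartic} yields
\[
d(\sigma(t-\ell),z)\le C_1\sqrt{D(x)}\le C_2\,\rho(t)^2 .
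\]
Since $d(z,c)=\rho(t)$, we get $\rho(t-\ell)\le\rho(t)(1+C_2\rho(t))$, and
therefore
\[
\frac1{\rho(t)}\le\frac1{\rho(t-\ell)}+C_2 .
\]
By iteration, $1/\rho(t)\le\max_{[0,\ell]}(1/\rho)+C_2t/\ell$ for all $t\ge0$.
\end{proof}

An \emph{ideal triangle with edge $c$} is the region bounded by $c$ and by two
geodesics joining $c(\pm\infty)$ to a third point of $X\cup\pX$ outside the
closure of $c$.

\begin{theorem}\label{area}
Every ideal triangle with edge $c$ has infinite area.
\end{theorem}

\begin{proof}
Let $B$ be the union of the other two edges, and let $\sigma|_{[0,\infty)}$ be a
ray in $B$ ending at $c(+\infty)$. The rest of $B$ does not accumulate at
$c(+\infty)$, so its distance from $c(t)$ tends to infinity as $t\to+\infty$. If
$d(c(t),\sigma(\tau))\le1$ with $t,\tau\ge0$, then
$\tau\le t+1+d(c(0),\sigma(0))$. So Proposition \ref{slow} provides $a'>0$ with
$d(c(t),B)\ge a'/t$ for all large $t$.

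Let $N$ point into the triangle. For large $t_0$, the triangle then contains
$\Phi(t,s)$ whenever $t\ge t_0$ and $0<s<a'/t$. By the tubular neighborhood
theorem in $X/\langle\gamma\rangle$, the map $\Phi$ is injective with Jacobian
at least $1/2$ on some band $|s|<\epsilon$. Taking also $t_0>a'/\epsilon$, we
see that the area is at least $\frac12\int_{t_0}^\infty a'\,dt/t=\infty$.
\end{proof}

\subsection{Singular geodesics}

\begin{theorem}\label{finite}
If $\R_1^c\subset\Per(\phi^t)$, then $\R_1^c$ has a finite partition into
relatively open sets, each of which is a periodic orbit or the set of vectors
tangent to a generalized strip. Moreover, $\nu(\R_1^c)=0$.
\end{theorem}

\begin{proof}
Let $E$ be the $\Gamma$-invariant set of pairs $(v^-,v^+)$ with $v\in SX$
singular. It is closed in the space of pairs of distinct points of $\pX$.
Indeed, if the endpoints of a sequence of singular geodesics converge to
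distinct points, then by (B1) these geodesics meet a common compact set. A
subsequence converges to a singular geodesic, which has the limit endpoints by
(B2).

By hypothesis, each pair in $E$ consists of the two fixed points of a nontrivial
element of $\Gamma$. So by (B4),
\begin{equation}\label{e:share}
\text{two pairs in $E$ that agree in one coordinate are equal.}
\end{equation}

We claim that $E$ is discrete. Suppose that pairs
$(\xi_n,\eta_n)\ne(\xi,\eta)$ converge to $(\xi,\eta)$ in $E$. Choose a
coordinate on $\pX$ in which $\xi=0$, $\eta=\infty$, and some element of
$\Gamma$ acts as $z\mapsto\lambda z$ with $\lambda>1$. By \eqref{e:share},
$\xi_n\ne0$. So for large $n$ there is an integer $m_n\ge0$ with
$1\le\lambda^{m_n}|\xi_n|<\lambda$. Since $\lambda^{m_n}\eta_n\to\infty$, the
pairs $(\lambda^{m_n}\xi_n,\lambda^{m_n}\eta_n)\in E$ accumulate at a pair
$(\xi',\infty)$ with $1\le|\xi'|\le\lambda$. This pair and $(0,\infty)$ both lie
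in $E$, contradicting \eqref{e:share}.

It follows that $v\mapsto(v^-,v^+)$ is locally constant on the singular vectors
of $SX$. So the $\Gamma$-orbits in $E$ partition the compact set
$\R_1^c\subset SM$ into relatively open pieces, and there are only finitely many
of them. If just one geodesic runs from $\xi$ to $\eta$, the piece belonging to
$(\xi,\eta)$ is a single periodic orbit. Otherwise, by Lemma \ref{strip}, it is
the set of all vectors tangent to the generalized strip from $\xi$ to $\eta$.

Finally, $E$ is countable, so by (B2) each circle $S_xX$ contains only countably
many singular vectors. Fubini's theorem gives $\nu(\R_1^c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\R_1=\{\omega>0\}$ is open, and it is dense by Theorem \ref{ergodic}.
Its relation to $\Delta$ is Proposition \ref{pesinset}. Item (1) is Theorem
\ref{area}. Under the hypothesis of (2), Theorem \ref{finite} gives the
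decomposition and $\nu(\R_1)=1$. Then $\nu$ is ergodic by Theorem \ref{ergodic}.
\end{proof}

\end{document}
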